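\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{clist}[1]{\begin{enumerate}[\normalfont #1]}{\end{enumerate}}

\begin{document}
\title[Free products and infinite stable classes]{Free products and infinite homotopy \\ stable classes of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Hofmann and Nicholson that infinitely many closed smooth $4$-manifolds with fundamental group $(\Z/4)^4*\Z$ become diffeomorphic after one stabilisation while having different second homotopy modules. The proof uses the fact that a free factor acts freely on its nontrivial cosets, which reduces the problem to a $2\times2$ determinant modulo $4$. It requires no passage to a subsequence of their examples, and applies to $(\Z/4)^d*\Z$ for every $d\ge2$.
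\end{abstract}

\maketitle

\section{Introduction}

A \textit{stable diffeomorphism} between closed smooth $4$-manifolds is a diffeomorphism between their connected sums with the same number of copies of $S^2\times S^2$. It has been known since the work of Kreck--Schafer \cite{KS84} that this relation does not imply homotopy equivalence. Hambleton--Nicholson \cite[Theorem C]{HaN26} showed that the number of homotopy types in one stable diffeomorphism class can be arbitrarily large. Hofmann--Nicholson \cite[Theorem A]{HoN26} then showed that it can be infinite, and that the second homotopy module detects this. Their theorem settled \cite[Question 1.5]{KPR22} and \cite[Question 1.5]{HaN26}.

We give a simpler proof of that theorem, which is the case $d=4$ of the following.

\begin{thmx}\label{thm:main}
Let $d\ge2$ and $G=(\Z/4)^d*\Z$. There is a sequence $M_1,M_2,\ldots$ of closed oriented smooth $4$-manifolds with fundamental group $G$ such that, whenever $m\ne n$:
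\begin{clist}{(i)}
\item there is an orientation-preserving diffeomorphism $M_m\#(S^2\times S^2)\cong M_n\#(S^2\times S^2)$;
\item the $\Z G$-modules $\pi_2(M_m)$ and $\pi_2(M_n)$ are not $\Aut(G)$-isomorphic.
\end{clist}
Consequently, no two of the $M_n$ are homotopy equivalent.
\end{thmx}

For $\alpha\in\Aut(G)$, an additive map $F$ of $\Z G$-modules is \textit{$\alpha$-semilinear} if $F(gv)=\alpha(g)F(v)$ for all $g$ and $v$. An \textit{$\Aut(G)$-isomorphism} is a bijection which is $\alpha$-semilinear for some $\alpha$. Any homotopy equivalence induces one on $\pi_2$, so the last assertion follows from (ii).

\subsection{Relation to earlier work}

The examples are due to Hofmann--Nicholson. We use their presentations, with the number of cyclic factors allowed to vary, and their calculation of the fundamental group. The idea of testing whether a determinant is a monomial in $(\Z/4)[t,t^{-1}]$ is also theirs. Determinant obstructions of this general kind go back to Metzler's bias invariant \cite{Me76}. We reprove what we need, and assume no result of \cite{HoN26}.

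What is new is the way the modules are distinguished. Write $G=H*\langle t\rangle$ with $H=(\Z/4)^d$. The proof in \cite[Sections 3 and 4]{HoN26} first passes to $\Z_{(2)}[H\times\Z]$, and then localises further to compare the modules. It computes their fixed points and Tate cohomology, and uses dimension shifting and a transfer argument to show that certain determinants are sixth powers modulo $4$. Finally, it selects a subsequence to deal with $\Aut(G)$.

Once $t$ commutes with $H$, multiplication by any Laurent polynomial is an endomorphism, and its effect on determinants has to be controlled. We stay over the free product, where the relevant matrices have \emph{constant} entries modulo $4$. This is Lemma~\ref{lem:key}, a direct consequence of the Mackey decomposition of an induced module. It makes all the steps just listed unnecessary. We do not recover the additional statement of \cite[Proposition 4.4]{HoN26} about modules over $\Z_{(2)}[H\times\Z]$.

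\subsection{Overview of the proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem A}}

Let $N_H=\sum_{h\in H}h$ and $u_n=1-2t^n$.
\begin{clist}{(i)}
\item \emph{Construct the manifolds.}
The manifolds $M_n$, for $n\ge0$, come from presentations of $G$ which differ in one relator. Imposing the relators for $M_0$ and $M_n$ together gives their common stabilisation.
\item \emph{Compute the stable isomorphisms.}
The module $\pi_2(M_0)$ is induced from a $\Z H$-module $\Pi$ with $N_H\Pi\subseteq4\Pi$. For $n\ge1$, there is an isomorphism from $\pi_2(M_n)\oplus\Z G^2$ to $B=\pi_2(M_0)\oplus\Z G^2$ whose $\Z G^2$-block is $\diag(u_n,\bar u_n)$.
\item \emph{Constrain the automorphisms of $B$.}
Over $(\Z/4)[t,t^{-1}]$, an automorphism of $B$ becomes block triangular, and its $\Pi$-block is constant. The determinant of its $\Z G^2$-block is therefore a signed monomial.
\item \emph{Compare determinants.}
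An $\Aut(G)$-isomorphism $\pi_2(M_m)\to\pi_2(M_n)$ thus makes $u_m\bar u_m$ and $u_n\bar u_n$ agree modulo $4$ up to a signed monomial, which forces $m=n$.
\end{clist}

Section~\ref{sec:doubles} contains the geometric input. Steps (i) and (ii) occupy Section~\ref{sec:presentations}, and steps (iii) and (iv) occupy Section~\ref{sec:determinant}. Throughout, modules are left modules, a bar denotes the involution $g\mapsto g^{-1}$ of a group ring, and $[a,b]=aba^{-1}b^{-1}$.

\section{Doubles of presentation complexes}\label{sec:doubles}

Let $X$ be the $2$-complex of a finite presentation of a group $G$, and let $C_*(\wt X)$ be the cellular chain complex of its universal cover. Define the \textit{doubled module}
\[
 D(X)=H_2(X;\Z G)\oplus H^2(X;\Z G).
\]
The first summand is the kernel of $\partial\colon C_2(\wt X)\to C_1(\wt X)$. The second is the cokernel of the dual map, where $\lambda\in\Z G$ acts on $\phi\in\Hom_{\Z G}(C_i(\wt X),\Z G)$ by $(\lambda\phi)(v)=\phi(v)\bar\lambda$.

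Take an oriented $5$-dimensional handlebody with one $0$-handle and a $1$-handle for each generator, and give it a spin structure. Represent the relators by disjoint circles in its boundary. Attach a $2$-handle along each circle, using the one of its two framings for which the spin structure extends. The result is a spin manifold $W\simeq X$, and its boundary $M(X)=\partial W$ is the \textit{double} of $X$. The following facts are standard; compare \cite[Section II]{KS84} and \cite[Lemma 11.4]{Ni26}.

\begin{lemma}\label{lem:double}
The following hold.
\begin{clist}{(i)}
\item We have $\pi_1(M(X))\cong G$ and $\pi_2(M(X))\cong D(X)$ as $\Z G$-modules.
\item Let $X'$ be obtained from $X$ by adding a relator which is already trivial in $G$, and form $M(X')$ by adding the corresponding $2$-handle to $W$. Then there is an orientation-preserving diffeomorphism $M(X')\cong M(X)\#(S^2\times S^2)$.
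\end{clist}
\end{lemma}

\begin{proof}
(i) Put $M=M(X)$. The dual handles of $W$ have index at least three, so $(W,M)$ is $2$-connected. Hence $\pi_1(M)\cong G$, and the homotopy equivalence $X\to W$ can be deformed into $M$. This splits the exact sequence
\[
 0=H_3(W;\Z G)\longrightarrow H_3(W,M;\Z G)\longrightarrow H_2(M;\Z G)\longrightarrow H_2(W;\Z G)\longrightarrow0.
\]
Now $H_3(W,M;\Z G)\cong H^2(X;\Z G)$ by Poincar\'e--Lefschetz duality, and $H_2(M;\Z G)\cong\pi_2(M)$ by the Hurewicz theorem.

(ii) The manifold $M(X')$ is obtained by surgery on a circle in $M$. This circle is null-homotopic by (i), and so is isotopic to a standard circle in a $4$-ball. The surgery therefore forms the connected sum of $M$ with one of the two $S^2$-bundles over $S^2$ (see \cite[Section 5.2]{GS99}). Since $M(X')$ is spin, the bundle is trivial.
\end{proof}

\section{The presentations and their stabilisations}\label{sec:presentations}

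From now on, $H=(\Z/4)^d=\langle x_1,\ldots,x_d\rangle$ and $G=H*\langle t\rangle$, with $d\ge2$. In the free group on $x_1,\ldots,x_d,t$, put $x=x_1$, $y=x_2$, $c=x^4$ and
\[
 \mathcal R=\{x^4y^{-4},\ [x,y]x^4\}\cup\{x_j^4,\ [x_i,x_j]:3\le j\le d,\ i<j\},
 \qquad q_n=t^nc^2t^{-n}c^{-1}.
\]
Note that $q_0=c$. For $n\ge0$, let $X_n$ be the $2$-complex of
\[
 \mathcal P_n=\langle x_1,\ldots,x_d,t\mid\mathcal R,\ q_n\rangle.
\]
For $n\ge1$, let $Z_n=X_0\cup X_n$ be the complex with relators $\mathcal R,q_0,q_n$. We build all the doubles from one spin $1$-handlebody and one choice of disjoint circles for the words in $\mathcal R$ and $q_0,q_1,\ldots$. Set $M_n=M(X_n)$.

\begin{lemma}\label{lem:groups}
The word $c^4$ is a consequence of $\mathcal R$, and each $\mathcal P_n$ presents $G$ on the given generators. For $n\ge1$, there are orientation-preserving diffeomorphisms
\[
 M_n\#(S^2\times S^2)\cong M(Z_n)\cong M_0\#(S^2\times S^2).
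\]
\end{lemma}

\begin{proof}
Modulo $\mathcal R$ we have $yxy^{-1}=x^5$, and $c=y^4$ commutes with $y$. So $c=ycy^{-1}=c^5$, that is, $c^4=1$. Squaring the relation $c=t^nc^2t^{-n}$ now gives $c^2=1$, and the same relation then gives $c=1$. Thus $\mathcal R\cup\{q_n\}$ and $\mathcal R\cup\{c\}$ have the same normal closure, and the latter evidently presents $G$. It follows that $Z_n$ is obtained from each of $X_0$ and $X_n$ by adding a redundant relator, so Lemma~\ref{lem:double}(ii) applies.
\end{proof}

\begin{lemma}\label{lem:induced}
We have $D(X_0)\cong\Z G\otimes_{\Z H}\Pi$, where $\Pi$ is a finitely generated $\Z H$-module satisfying $N_H\Pi\subseteq4\Pi$.
\end{lemma}

\begin{proof}
Write $X_0=Y\vee S^1$, where $Y$ is the complex of the presentation $\langle x_1,\ldots,x_d\mid\mathcal R,c\rangle$ of $H$. The second boundary map of $\wt X_0$ is induced from that of $\wt Y$, with a zero coordinate added for $t$. Since $\Z G$ is free over $\Z H$, we obtain $D(X_0)\cong\Z G\otimes_{\Z H}\Pi$ with $\Pi=D(Y)$. As $\wt Y$ is finite and simply connected,
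\[
 \Pi\cong H_2(\wt Y;\Z)\oplus H^2(\wt Y;\Z)\cong J\oplus\Hom_\Z(J,\Z),
 \qquad J=\pi_2(Y)\subseteq C_2(\wt Y).
\]

The presentation has $d$ generators and $d+\binom d2$ relators, and $H_1(Y;\Z)$ is finite, so $H_2(Y;\Z)$ is free abelian of rank $\binom d2$. Hopf's exact sequence and the K\"unneth formula give
\[
 J\longrightarrow H_2(Y;\Z)\longrightarrow H_2(H;\Z)\cong(\Z/4)^{\binom d2}\longrightarrow0
\]
(see \cite[Sections II.5 and V.6]{Br82}). Comparing indices, the image of $J$ is $4H_2(Y;\Z)$.

Hence the cellular coordinates of any $j\in J$ have augmentations divisible by $4$. Multiplication by $N_H$ replaces each coordinate by its augmentation times $N_H$, so $N_Hj=4w$ for some $w\in C_2(\wt Y)$. Since $C_1(\wt Y)$ is torsion-free, $w$ is a cycle. Thus $N_HJ\subseteq4J$. Finally, for $\phi\in\Hom_\Z(J,\Z)$ we have $(N_H\phi)(j)=\phi(N_Hj)\in4\Z$, so $N_H\phi$ is also divisible by $4$.
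\end{proof}

Let $f_1,f_2$ be the standard basis of $\Z G^2$, and recall that $u_n=1-2t^n$.

\begin{lemma}\label{lem:stable}
For each $n\ge1$, there is a $\Z G$-isomorphism
\[
 s_n\colon D(X_n)\oplus\Z G^2\longrightarrow D(X_0)\oplus\Z G^2
\]
such that $s_n(f_1)$ and $s_n(f_2)$ have $\Z G^2$-components $(u_n,0)$ and $(0,\bar u_n)$ respectively.
\end{lemma}

\begin{proof}
Let $e_0,e_n\in C_2(\wt Z_n)$ be the basis elements for the relators $q_0,q_n$, and let $e_0^*,e_n^*$ be the corresponding coordinate functionals. The boundary of a $2$-cell is the loop traced by its relator in the Cayley graph of $G$. The word $c$ traces a closed loop, so
\[
 \partial e_n=(2t^n-1)\,\partial e_0=-u_n\,\partial e_0.
\]
Since $c^4$ is a product of conjugates of elements of $\mathcal R$ and their inverses, we also have $4\,\partial e_0=\partial\rho$ for a chain $\rho$ involving only the cells of $\mathcal R$. As $1-u_n^2=4(t^n-t^{2n})$, both
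\[
 z=e_n+u_ne_0\qquad\text{and}\qquad z'=e_0+u_ne_n-(t^n-t^{2n})\rho
\]
are cycles. They give two splittings of chain complexes
\[
 C_*(\wt X_n)\oplus\Z G\,z'=C_*(\wt Z_n)=C_*(\wt X_0)\oplus\Z G\,z,
\]
and hence isomorphisms
\[
 D(X_n)\oplus\Z G^2\xrightarrow{\ \cong\ }D(Z_n)\xrightarrow{\ \cong\ }D(X_0)\oplus\Z G^2.
\]
Let $s_n$ be the composite. The first map sends $f_1$ to $(z',0)$ and $f_2$ to $(0,[e_0^*])$. The second sends $(v,[\phi])$ to an element with $\Z G^2$-component $\bigl(e_n^*(v),\overline{\phi(z)}\bigr)$. The result follows, since $e_n^*(z')=e_0^*(z)=u_n$.
\end{proof}

\section{Distinguishing the second homotopy modules}\label{sec:determinant}

Using Lemma~\ref{lem:induced}, put
\[
 B=D(X_0)\oplus\Z G^2=(\Z G\otimes_{\Z H}\Pi)\oplus\Z G^2,
\]
and regard $\Pi=1\otimes\Pi$ as a subgroup of $B$. Let $\Lambda=\Z[t,t^{-1}]$, and let $\Z G\to\Lambda$ be the ring map which fixes $t$ and sends $H$ to $1$. Then
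\[
 \Lambda\otimes_{\Z G}B=(\Lambda\otimes_\Z\Pi_H)\oplus\Lambda^2,
\]
where $\Pi_H=\Z\otimes_{\Z H}\Pi$ is a finitely generated abelian group, say of rank $r$. The quotient of $\Lambda\otimes_{\Z G}B$ by its $\Z$-torsion is therefore a free module $T=\Lambda^r\oplus\Lambda^2$. The natural map $\tau\colon B\to T$ satisfies
\[
 \tau(\Pi)=\Z^r\oplus0,\qquad \tau(hb)=\tau(b)\quad\text{for $h\in H$ and $b\in B$.}
\]

\subsection{Elements whose norm is divisible by four}

The next lemma is the point at which we use that $t$ does not commute with $H$.

\begin{lemma}\label{lem:key}
If $b\in B$ and $N_Hb\in4B$, then $\tau(b)\in(\Z^r\oplus0)+4T$.
\end{lemma}

\begin{proof}
As an abelian group, $B$ is the direct sum of the subgroups $g\Pi$ for $gH\in G/H$ and the subgroups $g\Z^2$ for $g\in G$. By the normal form in a free product, $H\cap gHg^{-1}=1$ for $g\notin H$. Hence $H$ permutes the summands other than $\Pi$ freely. If $E$ is the sum of one summand from each free orbit, then
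\[
 B=\Pi\oplus\bigoplus_{h\in H}hE.
\]
Write $b=a+\sum_hhb_h$ with $a\in\Pi$ and $b_h\in E$. The $E$-component of $N_Hb$ is $\sum_hb_h$, so this sum lies in $4E$. Therefore $\tau(b)=\tau(a)+\tau(\sum_hb_h)\in\tau(\Pi)+4T$.
\end{proof}

\subsection{Automorphisms of the stabilised module}

Let $p\colon B\to\Lambda^2$ be given by the last two coordinates of $\tau$. Every $\alpha\in\Aut(G)$ acts on $G_{\mathrm{ab}}/\text{torsion}=\langle t\rangle$, and so induces an automorphism $t\mapsto t^{\pm1}$ of $\Lambda$. We denote it by $\sigma$ and apply it entrywise to column vectors and matrices.

\begin{prop}\label{prop:determinant}
Suppose that $\alpha(H)=H$, and let $\Theta\colon B\to B$ be an $\alpha$-semilinear bijection. Then there are a $2\times2$ matrix $Q$ over $\Lambda$ and an integer $k$ such that
\[
 \det Q\equiv\pm t^k\pmod4,\qquad
 p(\Theta b)\equiv Q\,\sigma(p(b))\pmod4\quad\text{for all $b\in B$.}
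\]
\end{prop}

\begin{proof}
The map $\lambda\otimes b\mapsto\sigma(\lambda)\otimes\Theta(b)$ descends to a $\sigma$-semilinear bijection of $T$. Thus $\tau(\Theta b)=U\sigma(\tau(b))$ for some $U\in\GL_{r+2}(\Lambda)$. The determinant of $U$ is a unit of $\Lambda$, so it equals $\pm t^k$ for some $k$.

Each of the first $r$ columns of $U$ has the form $\tau(\Theta a)$ with $a\in\Pi$. Since $\alpha(N_H)=N_H$, Lemma~\ref{lem:induced} gives $N_H\Theta(a)=\Theta(N_Ha)\in4B$. By Lemma~\ref{lem:key},
\[
 U\equiv\begin{pmatrix}P&*\\0&Q\end{pmatrix}\pmod4
\]
for an $r\times r$ \emph{integer} matrix $P$ and a $2\times2$ matrix $Q$ over $\Lambda$. This gives the second congruence. It also gives $\det P\det Q\equiv\pm t^k\pmod 4$. Hence the integer $\det P$ is odd, so $\det P\equiv\pm1\pmod4$, and the first congruence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:double} and~\ref{lem:groups}, the manifolds $M_n$ have fundamental group $G$, satisfy (i), and have $\pi_2(M_n)\cong D(X_n)$.

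For (ii), let $m,n\ge1$ and suppose that $F\colon D(X_m)\to D(X_n)$ is an $\alpha$-semilinear bijection. A finite subgroup of a free product is conjugate into a factor \cite[Section I.4.3]{Se80}, so $\alpha(H)=gHg^{-1}$ for some $g\in G$. Replacing $F$ by $g^{-1}F$ and $\alpha$ by $g^{-1}\alpha(\cdot)g$, we may assume that $\alpha(H)=H$. Letting $\alpha$ act on each coordinate of $\Z G^2$, we obtain an $\alpha$-semilinear bijection
\[
 \Theta=s_n\circ(F\oplus\alpha\oplus\alpha)\circ s_m^{-1}\colon B\longrightarrow B
\]
which sends $s_m(f_i)$ to $s_n(f_i)$ for $i=1,2$. Apply Proposition~\ref{prop:determinant} to these two elements. By Lemma~\ref{lem:stable},
\[
 \diag(u_n,\bar u_n)\equiv Q\,\sigma\bigl(\diag(u_m,\bar u_m)\bigr)\pmod4.
\]
The element $u_m\bar u_m=5-2t^m-2t^{-m}$ is fixed by $\sigma$, so taking determinants gives
\[
 1+2t^n+2t^{-n}\equiv\pm t^k\,(1+2t^m+2t^{-m})\pmod4.
\]
Reduction modulo $2$ shows that $k=0$. Comparing the terms of highest degree then gives $m=n$.
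\end{proof}

\end{document}
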